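\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lim}{lim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
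\newcommand{\bfT}{\mathbf{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Xlim}{(\overline{X})_0}

\title{Limit cycles in tropical compactifications by counting points in a generic fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Griffin--Levinson--Ramadas--Silversmith that computes the limit cycle of a degenerating subscheme of a tropical compactification from its tropicalization. The proof rests on one elementary lemma, which expresses the degree of a flat limit as a number of points in the generic fiber of a monomial map. This lemma gives the support of the limit, its coefficients, and the fact that the tropical multiplicities in the formula are well-defined. We use neither intersection theory over valuation rings nor the Sturmfels--Tevelev multiplicity formula.
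\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{GLRS}. We state the theorem in Section \ref{sec:statement}, describe the method in Section \ref{sec:method}, and compare it with earlier arguments in Section \ref{sec:relation}.

\subsection{Background: Limit cycles and tropical intersections}
When a family of subvarieties of a toric variety degenerates onto torus orbit closures, the coefficient of each orbit closure in the limit is the tropical intersection number of the family with the corresponding cone. This is due to Dickenstein--Feichtner--Sturmfels \cite[Thm.~2.2]{DFS} for projective space, and to Katz \cite[Thm.~10.1]{Katz} in general. Griffin--Levinson--Ramadas--Silversmith \cite{GLRS} extended the result from toric varieties to Tevelev's tropical compactifications \cite{Tevelev}, and applied it to $\psi$-classes on $\Mbar_{0,n}$. In their setting the ambient fan usually branches at the intersection points, so the intersection number is measured in an adjacent facet. Part of the theorem is that all such facets give the same answer.

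\subsection{The limit cycle formula}\label{sec:statement}

\begin{notation}\label{not:setup}
The following data are fixed throughout.
\begin{itemize}
\item \textbf{Fields:} $\kk$ is algebraically closed, and $K\supseteq\kk$ has a valuation $\val:K^*\to\R$, trivial on $\kk$, with valuation ring $(R,\m)$ and residue field $\kk$. Superscripts $K$ and $R$ denote base change.
\item \textbf{Tropical compactification:} $\M$ is a closed subvariety of pure dimension $m$ in a torus $\bfT$ over $\kk$. Its closure $\Mbar$ in a toric variety $Y_\Sigma$ is a tropical compactification, meaning that $\Mbar$ is proper and the action map $\bfT\times\Mbar\to Y_\Sigma$ is faithfully flat. For $\sigma\in\Sigma$ with orbit $Y_\sigma$, the strata are the schemes $\M_\sigma=\Mbar\cap Y_\sigma$ and $\Mbar_\sigma=\Mbar\cap\overline{Y_\sigma}$.
\item \textbf{Degenerating subscheme:} $0\le r\le m$ and $d=m-r$. The closed subscheme $X\subseteq\M^K$ has all irreducible components of dimension at least $d$. Its limit $\Xlim$ is the special fiber of its closure in $\Mbar^R$.
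\item \textbf{Polyhedra:} $\Sigma_r$ is the $r$-skeleton of $\Sigma$. For a rational polyhedron $\kappa$, the parallel linear space is $L_\R(\kappa)$, and its lattice of integer points is $L_\Z(\kappa)$. The weight of a facet $\kappa$ of a tropical variety is $m_\kappa$.
\end{itemize}
\end{notation}

\begin{definition}[{\cite[Def.~4.7]{GLRS}}]\label{def:mult}
Suppose $X$ has pure dimension $d$. Let $\sigma\in\Sigma$ have dimension $r$, and let $\Gamma\in\Trop(X)\cap\relint(\sigma)$. Pick a facet $\zeta\supseteq\sigma$ of $\Sigma$ and a generic vector $v\in\zeta+L_\R(\sigma)$, and set
\begin{equation}\label{eq:mult}
\mult_\Gamma(\Trop(X),\sigma;\Sigma)=\frac{1}{m_\zeta}\sum_\kappa m_\kappa\,[L_\Z(\zeta):L_\Z(\sigma)+L_\Z(\kappa)].
\end{equation}
Here $m_\zeta$ is the weight of $\zeta$ in $\Trop(\M)$, and $\kappa$ runs over the facets of $\Star_\Gamma\Trop(X)$ that meet $v+L_\R(\sigma)$.
\end{definition}

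The sum in \eqref{eq:mult} is the degree of the stable intersection of $v+L_\R(\sigma)$ with $\Star_\Gamma\Trop(X)$ inside $\Star_\Gamma\Sigma$. We spell out the genericity of $v$ in Section \ref{sec:local}.

\begin{thmx}[{\cite[Thm.~4.5, Prop.~4.12, Cor.~4.13, Thm.~4.14]{GLRS}}]\label{thm:main}
Assume that $\Mbar_\sigma$ is irreducible whenever $\dim\sigma=r$, and that $\Trop(X)\cap\Sigma_r$ is a finite subset of the union of the relative interiors of the $r$-dimensional cones. Then:
\begin{enumerate}
\item\label{it:support} $X$ has pure dimension $d$, and the support of $\Xlim$ is a union of strata $\Mbar_\sigma$ with $\dim\sigma=r$.
\item\label{it:independent} The multiplicities \eqref{eq:mult} do not depend on $\zeta$ or $v$.
\item\label{it:formula} As cycles on $\Mbar$,
\[
[\Xlim]=\sum_{\dim\sigma=r}\ \sum_{\Gamma\in\Trop(X)\cap\sigma}\mult_\Gamma(\Trop(X),\sigma;\Sigma)\,[\Mbar_\sigma].
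\]
\end{enumerate}
\end{thmx}

\begin{remark}
In \cite{GLRS} it is also assumed that $\kk$ has characteristic zero, that $Y_\Sigma$ is smooth, and that the codimension-$r$ strata are reduced and are generically transverse intersections. We do not need these assumptions. If a stratum is not generically reduced, then $[\Mbar_\sigma]$ means its fundamental cycle as a scheme, and \eqref{eq:mult} is a rational number.
\end{remark}

\subsection{Counting points in a generic fiber}\label{sec:method}
To find the coefficient $a_\sigma$ of $[\Mbar_\sigma]$, we choose a general homomorphism $\pi:\bfT\to\Gm^d$ whose tropicalization kills $\sigma$, and compare degrees over $\Gm^d$. The fiber of $X$ over the generic point $s=(s_1,\dots,s_d)$ is finite. Once $K(s)$ is given the Gauss valuation, the points of this fiber have tropicalizations. Our key lemma (Lemma \ref{lem:count}) shows that
\begin{align*}
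\#\{\text{points tropicalizing into }\sigma\}&=a_\sigma\deg_\pi(\M_\sigma),\\
\#\{\text{points tropicalizing to }\Gamma\}&=\deg_\pi(\init_\Gamma X)\qquad\text{for }\Gamma\in\sigma.
\end{align*}
Thus $a_\sigma$ is the sum of the ratios $\deg_\pi(\init_\Gamma X)/\deg_\pi(\M_\sigma)$. The same lemma, applied to $\init_\Gamma X$ and to $\M_\sigma$, identifies each ratio with \eqref{eq:mult}.

\begin{ex}
We carry out the count for \cite[Ex.~1.9]{GLRS}. Here $\M=V(1+x_1+x_2+x_3)$, the curve $X$ is cut out by $x_1^2x_2x_3=-t$, and $\sigma=\R_{\ge0}e_1$. The function $\pi=x_2$ has degree $1$ on the line $\M_\sigma$. The fiber $x_2=s$ of $X$ is given by
\[
s\,x_1^2(1+s+x_1)=t,
\]
whose roots have valuations $\frac12,\frac12,0$. The three points tropicalize to $e_1/2$, $e_1/2$ and $e_3$. Two of these lie in $\sigma$, so $a_\sigma=2$.
\end{ex}

\subsection{Relation of this paper to earlier work}\label{sec:relation}
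The idea of cutting $X$ down to finitely many points and sorting them by tropicalization is taken from \cite[Lem.~4.15]{GLRS}, whose authors describe their argument as close to that of \cite{Katz}. Their slice passes through a \emph{closed} point of $\M_\sigma$. To show that slicing commutes with the limit, they pass to Cohen--Macaulay loci, decompose schemes over a henselian ring, verify a flatness criterion, and apply Osserman--Payne's specialization theorem for refined intersection products over valuation rings \cite[Thm.~4.4.5]{OP}. They then use the Sturmfels--Tevelev formula \cite{ST} to reach \eqref{eq:mult}, and they treat the support by a separate argument.

Our slice is a \emph{generic} fiber. Passing to it is a localization, which preserves flatness and multiplicities however singular $X$ may be. What remains is a few lines of algebra about a finite set of points. The resulting lemma also replaces the Sturmfels--Tevelev formula and the argument for the support.

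The tools themselves have precedents. Generic monomial projections go back to Bieri--Groves \cite{BG}. Chambert-Loir--Ducros \cite[Sec.~3.5]{CLD} describe tropical weights by degrees of such projections on Berkovich spaces (see also \cite[Sec.~7]{GublerForms}), and Corollary \ref{cor:count} is an algebraic form of that description. Baker--Payne--Rabinoff \cite{BPR} deduce the Sturmfels--Tevelev formula from a projection formula for degrees, and Proposition \ref{prop:local} proves the case we need in a similar spirit. Lemma \ref{lem:stratum} and its proof, which we include for completeness, are in \cite[Lem.~3.6]{HK} and \cite[Lem.~3.2, Cor.~3.3]{GLRS}.

\subsection{Outline of the paper}
Section \ref{sec:background} states the foundational facts that we use. Section \ref{sec:count} proves the counting lemma, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Background: Flat limits and tropical geometry}\label{sec:background}

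\subsection{Flat limits}
Closures are always scheme-theoretic. We use two facts about valuation rings.
\begin{enumerate}[(F1)]
\item A module over a valuation ring is flat if and only if it is torsion-free, and it is then free if finitely generated. In a flat $R$-scheme, the closure of a closed subscheme of the generic fiber is the unique $R$-flat closed subscheme with that generic fiber \cite[Sec.~4]{GublerGuide}.
\item If an irreducible scheme of finite type over $R$ has generic fiber of dimension $e\geq0$, then its special fiber is empty or of pure dimension $e$ \cite[Tag 0B2J]{Stacks}.
\end{enumerate}

By (F1), a valued extension of $K$ with the same residue field does not change $\Xlim$. It does not change $\Trop(X)$ or its weights either \cite[Secs.~2.2--2.3]{OP}. So we may and do assume that $K$ is algebraically closed with value group $\R$ \cite[Cor.~5]{Poonen}, and we fix a splitting $\alpha\mapsto t^\alpha$ of the valuation \cite[Lem.~2.1.15]{MS}.

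\subsection{Initial subschemes and weights}
Let $M$ and $N$ be the character and cocharacter lattices of $\bfT$. Each $w\in N_\R$ gives a point $t^w\in\bfT(K)$. A rational polyhedron $\kappa$ gives a subtorus $\bfT_\kappa$ with cocharacter lattice $L_\Z(\kappa)$. A pointed rational cone $\tau$ gives an affine toric variety $U_\tau$, and $U_{\{0\}}=\bfT$. For a closed subscheme $V\subseteq\bfT^K$, write
\[
\Lim_\tau V=\text{the special fiber of the closure of $V$ in $U_\tau^R$},
\qquad
\init_wV=\Lim_{\{0\}}(t^{-w}V).
\]
The set $\Trop(V)\subseteq N_\R$ consists of the coordinatewise valuations $\Trop(p)$ of the points $p$ of $V$ over valued extensions of $K$. For a subscheme defined over $\kk$, these notations refer to its base change to $K$.

For $V$ of pure dimension $e$, the following are standard; see \cite[Secs.~3.3--3.4]{MS} and \cite[Secs.~2.2--2.3]{OP}.
\begin{enumerate}[(T1)]
\item $\Trop(V)$ is the support of a rational polyhedral complex of pure dimension $e$. For $w$ in the relative interior of a facet $\kappa$, the cycle $[\init_wV]$ is a sum of cosets of $\bfT_\kappa$. Their number, with multiplicity, is by definition the weight $m_\kappa$.
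\item For $w\in\Trop(V)$, the scheme $\init_wV$ has pure dimension $e$, and $\Trop(\init_wV)=\Star_w\Trop(V)$ as weighted fans.
\end{enumerate}

\subsection{Strata of tropical compactifications}
The fan $\Sigma$ has support $\Trop(\M)$, and each $\M_\sigma$ is nonempty of pure dimension $m-\dim\sigma$; see \cite{Tevelev} and \cite[Sec.~6.4]{MS}. We identify $Y_\sigma$ with the torus $\bfT/\bfT_\sigma$, and write $\rho:\bfT\to Y_\sigma$ for the quotient map. A homomorphism of tori and the induced linear map of cocharacter spaces are denoted by the same letter.

\begin{lem}\label{lem:stratum}
If $\Gamma\in\relint(\sigma)$, then $\init_\Gamma\M=\rho^{-1}(\M_\sigma)$. Consequently $\Trop(\M_\sigma)$ is the fan with facets $\rho(\zeta)$, for $\zeta\supseteq\sigma$ a facet of $\Sigma$, and $\rho(\zeta)$ has weight $m_\zeta$.
\end{lem}

\begin{proof}
The point $t^\Gamma$ extends to an $R$-point of $U_\sigma$ that reduces to the identity of $Y_\sigma$. Pull back the flat map $\bfT\times\Mbar\to Y_\Sigma$, $(g,z)\mapsto g^{-1}z$, along this $R$-point. The result is the $R$-flat closed subscheme $\{g:g\,t^\Gamma\in\Mbar\}$ of $\bfT^R$. Its generic fiber is $t^{-\Gamma}\M^K$ and its special fiber is $\rho^{-1}(\M_\sigma)$, so the first claim follows from (F1).

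By (T2), $\rho^{-1}(\M_\sigma)$ therefore has weighted tropicalization $\Star_\Gamma\Sigma$. Since $\rho$ is flat, (F1) gives $\init_v(\rho^{-1}(\M_\sigma))=\rho^{-1}(\init_{\rho(v)}\M_\sigma)$ for all $v\in N_\R$. As $\bfT\cong Y_\sigma\times\bfT_\sigma$, the second claim follows.
\end{proof}

\section{Generic fibers: Degrees of limits as point counts}\label{sec:count}

In this section $\bfT$ may be any torus over $\kk$.

\begin{notation}\label{not:fiber}
Fix a homomorphism $\pi:\bfT\to\Gm^e$, and let $s_1,\dots,s_e$ be the coordinates on $\Gm^e$.
\begin{itemize}
\item \textbf{The Gauss valuation:} Let $S=R[s_1^{\pm1},\dots,s_e^{\pm1}]$. The Gauss valuation on $K(s_1,\dots,s_e)$ assigns to a polynomial the least valuation of its coefficients. Its valuation ring is the localization $S_{\m S}$, in which every nonzero element is a unit times an element of $R$. Extend this valuation to an algebraic closure $\Omega$, with valuation ring $(\cO,\n)$. We view $s=(s_1,\dots,s_e)$ as a point of $\Gm^e(\Omega)$.
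\item \textbf{Degrees:} Let $Z$ be a scheme of finite type and dimension at most $e$ over $F\in\{\kk,K\}$, with a map $\pi$ to $\Gm^e$. Its generic fiber is finite over $F(s)$, and $\deg_\pi Z$ denotes the $F(s)$-dimension of the coordinate ring of that fiber. This number is a linear function of the $e$-dimensional part of the cycle $[Z]$.
\item \textbf{Point counts:} If the coordinates of $b\in\Gm^e(\Omega)$ are algebraically independent over $F$, then the fiber $Z_b$ is a base change of the generic fiber to $\Omega$. The symbol $\#$ always counts points of $Z_b$ \emph{with multiplicity}, the multiplicity of a point being the length of its local ring in $Z_b$. Thus $\#Z_b=\deg_\pi Z$.
\end{itemize}
\end{notation}

\begin{lem}\label{lem:count}
Let $V\subseteq\bfT^K$ be a closed subscheme of dimension at most $e$. Let $\tau$ be a pointed rational cone with $\pi(\tau)=0$, so that $\pi$ extends to $U_\tau$. Then
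\[
\deg_\pi(\Lim_\tau V)=\#\{p\in V_s:\Trop(p)\in\tau\}.
\]
\end{lem}

\begin{proof}
Let $B$ be the coordinate ring of the closure of $V$ in $U_\tau^R$. It is generated over $R$ by the characters $\chi_1,\dots,\chi_h$ corresponding to generators of the monoid $\tau^\vee\cap M$. Regard $B$ as an $S$-algebra via $\pi$, and put $A=B\otimes_S\cO$.

The localization $B\otimes_SS_{\m S}$ has no $R$-torsion, hence no $S_{\m S}$-torsion. It is therefore flat over $S_{\m S}$, and $A$ is flat over $\cO$. The boundary of $V$ in $U_\tau^K$ has dimension less than $e$, so it misses the fiber over $s$. Writing $A_p$ for the local ring of $V_s$ at $p$, we obtain
\[
A\subseteq A\otimes_\cO\Omega=\prod_{p\in V_s}A_p.
\]
On the other hand, $A/\n A=(B/\m B)\otimes_{\kk[s^{\pm1}]}\cO/\n$, and the field $\cO/\n$ extends $\kk(s)$. Hence
\[
\deg_\pi(\Lim_\tau V)=\dim_{\cO/\n}A/\n A.
\]

Call $p\in V_s$ \emph{integral} if $\chi_j(p)\in\cO$ for all $j$; this says exactly that $\Trop(p)\in\tau$. Let $A'$ be the image of $A$ in $\prod_{p\text{ integral}}A_p$. Choose $\ell$ so that the maximal ideal of every $A_p$ has vanishing $\ell$-th power. In $A'$, each $\chi_j$ satisfies the monic equation
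\[
\prod_{p\text{ integral}}(\chi_j-\chi_j(p))^\ell=0
\]
over $\cO$. So $A'$ is a finitely generated torsion-free $\cO$-module. By (F1) it is free, and its rank is $\sum_{p\text{ integral}}\dim_\Omega A_p$, the number of integral points.

It remains to show that $A/\n A=A'/\n A'$. For each non-integral $p$, choose $j(p)$ with $1/\chi_{j(p)}(p)\in\n$. The element
\[
g=\prod_{p\text{ non-integral}}\Bigl(1-\frac{\chi_{j(p)}}{\chi_{j(p)}(p)}\Bigr)^{\ell}\ \in\ 1+\n A
\]
is zero in $A_p$ for every non-integral $p$. If $f\in\ker(A\to A')$, then $gf$ is zero in every $A_p$, so $gf=0$. Thus $f=(1-g)f\in\n A$, as required.
\end{proof}

\begin{cor}\label{cor:count}
Let $V\subseteq\bfT^K$ be a closed subscheme of pure dimension $e$, let $w\in N_\R$, and put $b=t^{\pi(w)}s$. Then
\[
\#\{p\in V_b:\Trop(p)=w\}=\deg_\pi(\init_wV).
\]
If $w$ lies in the relative interior of a facet $\kappa$ of $\Trop(V)$, and $\pi$ is injective on $L_\R(\kappa)$, then this number is $m_\kappa\,[\Z^e:\pi(L_\Z(\kappa))]$.
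\end{cor}

\begin{proof}
Translation by $t^{-w}$ identifies $V_b$ with $(t^{-w}V)_s$, so the first claim is Lemma \ref{lem:count} for $t^{-w}V$ and $\tau=\{0\}$. The second follows from (T1), because $\pi:\bfT_\kappa\to\Gm^e$ is an isogeny of degree $[\Z^e:\pi(L_\Z(\kappa))]$.
\end{proof}

\section{Tropical multiplicities and the limit cycle}\label{sec:proof}

We return to Notation \ref{not:setup}. Let $\sigma\in\Sigma$ have dimension $r$. Call a homomorphism $\pi:\bfT\to\Gm^d$ \emph{adapted to $\sigma$} if its kernel on $L_\R(\zeta)$ is exactly $L_\R(\sigma)$ for every facet $\zeta\supseteq\sigma$ of $\Sigma$. Adapted homomorphisms exist: the finitely many spaces $L_\R(\zeta)/L_\R(\sigma)$ have dimension $d$, so a general map $N/L_\Z(\sigma)\to\Z^d$ is injective on all of them. An adapted $\pi$ factors through $\rho$, so it is also defined on $\M_\sigma$.

\subsection{Local multiplicities as ratios of degrees}\label{sec:local}
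In the situation of Definition \ref{def:mult}, we call $v$ \emph{generic} if it lies in the relative interior of $\zeta+L_\R(\sigma)$, and outside all those sets $\kappa+L_\R(\sigma)$, for $\kappa$ a cone of $\Star_\Gamma\Trop(X)$, that have dimension less than $m$. Any cone $\kappa$ that meets $v+L_\R(\sigma)$ is then a facet, and the intersection is a single point $\Lambda_\kappa\in\relint(\kappa)$. Moreover $L_\R(\sigma)\oplus L_\R(\kappa)=L_\R(\zeta)$, because $\kappa$ lies in the support of $\Star_\Gamma\Sigma$, which agrees with $L_\R(\zeta)$ near $\Lambda_\kappa$.

\begin{prop}\label{prop:local}
Let $X,\sigma,\Gamma,\zeta,v$ be as in Definition \ref{def:mult}. Suppose $\M_\sigma$ is irreducible, and let $\pi$ be adapted to $\sigma$. Then $\deg_\pi(\M_\sigma)>0$, and
\[
\mult_\Gamma(\Trop(X),\sigma;\Sigma)=\frac{\deg_\pi(\init_\Gamma X)}{\deg_\pi(\M_\sigma)}.
\]
In particular, the left side is independent of $\zeta$ and $v$.
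\end{prop}

\begin{proof}
Put $W=\init_\Gamma X$, $b=t^{\pi(v)}s$ and $c=[\Z^d:\pi(L_\Z(\zeta))]$. By Lemma \ref{lem:stratum} we have $W\subseteq\init_\Gamma\M=\rho^{-1}(\M_\sigma)$, so $\rho$ induces a map of finite schemes $\rho_b:W_b\to(\M_\sigma)_b$. Let
\[
E=\{q\in(\M_\sigma)_b:\Trop(q)=\rho(v)\}.
\]
By Lemma \ref{lem:stratum} and Corollary \ref{cor:count}, applied in the torus $Y_\sigma$,
\[
\#E=c\,m_\zeta>0.
\]
In particular $\deg_\pi(\M_\sigma)>0$. A point of $W_b$ lies over $E$ exactly when its tropicalization is in $v+L_\R(\sigma)$. By (T2), this means that its tropicalization is one of the points $\Lambda_\kappa$. Since $\pi(\Lambda_\kappa)=\pi(v)$, Corollary \ref{cor:count} applies at each $\Lambda_\kappa$ with the same $b$, and gives
\[
\#\rho_b^{-1}(E)=\sum_\kappa m_\kappa\,[\Z^d:\pi(L_\Z(\kappa))]
=c\sum_\kappa m_\kappa\,[L_\Z(\zeta):L_\Z(\sigma)+L_\Z(\kappa)].
\]
The last equality holds because the kernel of $\pi$ on $L_\Z(\zeta)$ is $L_\Z(\sigma)$. Thus \eqref{eq:mult} equals $\#\rho_b^{-1}(E)/\#E$.

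Now forget the valuation. The map $\rho_b$ is defined over $\kk(b)$. Since $\M_\sigma$ is irreducible, the points of $(\M_\sigma)_b$ are the $\kk(b)$-embeddings into $\Omega$ of a single finite extension of $\kk(b)$, namely the residue field of $\M_\sigma$ at its generic point. So $\Aut(\Omega/\kk(b))$ permutes them transitively. Hence they all have the same multiplicity, and the same number of points of $W_b$ lies over each of them. It follows that
\[
\frac{\#\rho_b^{-1}(E)}{\#E}=\frac{\#W_b}{\#(\M_\sigma)_b}=\frac{\deg_\pi(W)}{\deg_\pi(\M_\sigma)}.\qedhere
\]
\end{proof}

\subsection{Main result: The support and coefficients of the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove \eqref{it:support}. Let $V$ be an irreducible component of $X$, of dimension $e\ge d$. The closure of $V$ in $\Mbar^R$ is proper over $R$, so its special fiber is nonempty, and has pure dimension $e$ by (F2). Let $Z$ be an irreducible component of this special fiber, and let $Y_\tau$ be the orbit containing its generic point. The characters in $\tau^\perp\cap M$ generate the function field of $Z$, so some $e$ of them are algebraically independent on $Z$. They define a homomorphism $\pi:\bfT\to\Gm^e$ with $\pi(\tau)=0$ and $\deg_\pi(\Lim_\tau V)>0$. By Lemma \ref{lem:count}, $\Trop(X)$ meets $\tau$. The hypothesis on $\Trop(X)\cap\Sigma_r$ forces $\dim\tau\ge r$, and so
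\[
d\le e=\dim Z\le\dim\M_\tau=m-\dim\tau\le d.
\]
Therefore $e=d$ and $\dim\tau=r$, and $Z$ is the support of the irreducible stratum $\Mbar_\tau$. Since the support of $\Xlim$ is the union of all such $Z$, this proves \eqref{it:support}. It also shows that $\Mbar_\sigma$ can occur in $\Xlim$ only if $\Trop(X)$ meets $\sigma$.

Statement \eqref{it:independent} now follows from Proposition \ref{prop:local}.

For \eqref{it:formula}, use \eqref{it:support} to write $[\Xlim]=\sum_{\dim\sigma=r}a_\sigma[\Mbar_\sigma]$ with $a_\sigma\in\mathbb{Q}$. Fix an $r$-dimensional cone $\sigma$ meeting $\Trop(X)$, and let $\pi$ be adapted to $\sigma$. No other stratum in the sum meets $U_\sigma$, so $\Lim_\sigma X=\Xlim\cap U_\sigma$ has cycle $a_\sigma[\M_\sigma]$. Then
\begin{align*}
a_\sigma\deg_\pi(\M_\sigma)
&=\#\{p\in X_s:\Trop(p)\in\sigma\}&&\text{by Lemma \ref{lem:count}}\\
&=\sum_{\Gamma\in\Trop(X)\cap\sigma}\#\{p\in X_s:\Trop(p)=\Gamma\}\\
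&=\sum_{\Gamma\in\Trop(X)\cap\sigma}\deg_\pi(\init_\Gamma X)&&\text{by Corollary \ref{cor:count}, as }\pi(\Gamma)=0.
\end{align*}
Dividing by $\deg_\pi(\M_\sigma)$ and applying Proposition \ref{prop:local} gives \eqref{it:formula}.
\end{proof}

\begin{thebibliography}{GLRS26}

\bibitem[BG84]{BG}
R.~Bieri and J.~R.~J. Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[BPR16]{BPR}
M.~Baker, S.~Payne, and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016), 63--105.

\bibitem[CLD12]{CLD}
A.~Chambert-Loir and A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et courants sur les espaces de Berkovich}, arXiv:1204.6277 (2012).

\bibitem[DFS07]{DFS}
A.~Dickenstein, E.~M. Feichtner, and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

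\bibitem[GLRS26]{GLRS}
S.~T. Griffin, J.~Levinson, R.~Ramadas, and R.~Silversmith, \emph{Degenerations in tropical compactifications and tropical intersection theory of $\overline{\mathcal M}_{0,n}$}, arXiv:2604.15511 (2026).

\bibitem[Gub13]{GublerGuide}
W.~Gubler, \emph{A guide to tropicalizations}, Algebraic and combinatorial aspects of tropical geometry, Contemp. Math., vol.~589, Amer. Math. Soc., 2013, pp.~125--189.

\bibitem[Gub16]{GublerForms}
W.~Gubler, \emph{Forms and currents on the analytification of an algebraic variety (after Chambert-Loir and Ducros)}, Nonarchimedean and tropical geometry, Simons Symp., Springer, 2016, pp.~1--30.

\bibitem[HK12]{HK}
D.~Helm and E.~Katz, \emph{Monodromy filtrations and the topology of tropical varieties}, Canad. J. Math. \textbf{64} (2012), 845--868.

\bibitem[Kat09]{Katz}
E.~Katz, \emph{A tropical toolkit}, Expo. Math. \textbf{27} (2009), 1--36.

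\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud. Math., vol.~161, Amer. Math. Soc., 2015.

\bibitem[OP13]{OP}
B.~Osserman and S.~Payne, \emph{Lifting tropical intersections}, Doc. Math. \textbf{18} (2013), 121--175.

\bibitem[Poo93]{Poonen}
B.~Poonen, \emph{Maximally complete fields}, Enseign. Math. (2) \textbf{39} (1993), 87--106.

\bibitem[ST08]{ST}
B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\bibitem[Sta]{Stacks}
The Stacks Project Authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Tev07]{Tevelev}
J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\end{thebibliography}

\end{document}
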